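\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[A grid argument for rational Ramsey exponents]
{A grid argument for rational exponents in mixed multicolour Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C55, 05C35, 05D40}
\keywords{mixed Ramsey numbers, rooted powers, random polynomials,
Schwartz--Zippel lemma}

\begin{abstract}
Yang proved that every rational $\gamma>1$ admits a bipartite graph $H_\gamma$
with $r_k(H_\gamma;K_N)=\Theta((N/\log N)^\gamma)$ for all fixed $k\ge3$.
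We give a short proof that uses no algebraic geometry.
In a graph defined by random polynomials, linear algebra supplies one nonzero
polynomial relation satisfied by all copies of a small rooted power.
A large rooted power would make this relation hold on a large grid, which is
impossible. The argument needs no balance condition and bounds the power
explicitly. As in Yang's paper, the matching upper bound comes from the
solution of the rational exponents conjecture.
\end{abstract}
\maketitle

\section{Introduction}

The mixed Ramsey number $r_k(H;K_N)$ is the smallest $n$ for which the edges of
$K_n$ cannot be split into $k$ graphs that are $H$-free and one that is
$K_N$-free. For $k\ge3$, Alon and R\"odl \cite{AR} showed that it has order
$(N/\log N)^\gamma$, with a suitable $\gamma$, when $H$ is $C_4$, $C_6$,
$C_{10}$ or a sufficiently unbalanced complete bipartite graph. Yang
\cite[Theorem~1.1]{Yang} recently obtained all rational exponents above one.
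The purpose of this note is to give a simpler proof of that result.

\begin{theorem}[Yang]\label{thm:main}
Let $\gamma>1$ be rational. There is a finite bipartite graph $H_\gamma$,
depending only on $\gamma$, such that for each fixed $k\ge3$,
\[
 r_k(H_\gamma;K_N)=\Theta_{\gamma,k}\bigl((N/\log N)^\gamma\bigr).
\]
In the lower bound, neither the constant nor the threshold for $N$ depends
on $k$.
\end{theorem}

Write $\gamma=b/a$. As in \cite{Yang}, the graph $H_\gamma$ is a large power
$F^{(t)}$ of a rooted graph from the proof of the rational exponents conjecture
\cite{CJJ}. The upper bound follows at once from two quoted results, the
extremal estimate of \cite{CJJ} and a lemma of \cite{AR}, and we leave this
deduction unchanged. The work in \cite{Yang} lies in the lower bound, which
calls for an $F^{(t)}$-free graph with few large independent sets. We prove the
lower bound in full, quoting only the Schwartz--Zippel lemma.

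The graph comes from Bukh's random algebraic method \cite{Bukh15}, with
symmetric polynomials as in \cite{MYZ,CLYY,Yang}. The main difficulty is to
exclude $F^{(t)}$. Both Bukh and Conlon \cite{BC}, in the bipartite setting, and
Yang do so by bounding the number of \emph{all} copies of $F$ with given roots.
Such copies may overlap, so these proofs need a balance condition on $F$ and a
lemma about overlapping unions. They also need algebraic geometry. Bukh and
Conlon use the Lang--Weil bound and a decomposition into absolutely irreducible
varieties. Yang uses generic points, the uniform boundedness of quasi-finite
fibres and Chevalley's theorem. For complete bipartite graphs there are also
arguments based on B\'ezout's theorem \cite{BBK,Conlon,Bukh24}.

We make no attempt to bound the number of all copies. Let $R$ be the root set
and $s=b|R|+1$. Given an embedding of the small power $F^{(s)}$, record one
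coordinate of one non-root vertex from each of its $s$ copies of $F$. A count
of parameters shows that these numbers $z_1,\dots,z_s$ and the coefficients $C$
defining the graph satisfy a fixed nontrivial polynomial equation
$Q(C,z_1,\dots,z_s)=0$. Now \emph{any} $s$ of the copies of $F$ in $F^{(t)}$
form an $F^{(s)}$. If the graph contains $F^{(t)}$ with $t$ large, then
$Q(C,\cdot)$ therefore vanishes on a large grid, and so is the zero polynomial.
For random $C$ this is unlikely.

The parameter count, including the choice of $s$, is taken from
\cite[Proposition~4.2]{Yang}, which in turn builds on \cite{Bukh24}. Equations
relating coefficients to vertex coordinates are also used by Verbeken
\cite{Verbeken}, who deletes vertices or edges at which they hold. Our
contribution is to apply the count to disjoint copies only and to finish with
the grid. This removes the overlap lemma and all three geometric steps of
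\cite{Yang}. It also dispenses with balance (Theorem~\ref{thm:lower}) and gives
an explicit $t$ (Remark~\ref{rem:explicit}).

The other steps are known arguments, given here in the form we need. The
spectral bound is the trace method under limited independence
\cite{AN,CLYY,Yang}. From it we count independent sets directly, following
\cite[Theorem~2.1]{AR} and the idea of Kleitman and Winston \cite{KW}, and then
take three random relabellings as in \cite[Lemma~3.1]{AR}. We do not address
the case $k=2$ raised in \cite[Question~1.2]{Yang}; see \cite{Yang2} for
$C_4$, $C_6$ and $C_{10}$.

\section{Rooted powers and polynomial tools}

Graphs are finite and simple, embeddings are injective homomorphisms, and
logarithms are to base $e$. A \emph{rooted graph} $(F,R)$ is a graph $F$ with a
set $R\subsetneq V(F)$ of roots. Put $A=V(F)\setminus R$, and let $e_F(A)$ be
the number of edges meeting $A$. The \emph{density} of $(F,R)$ is $e_F(A)/|A|$.
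The \emph{power} $F^{(t)}$ is obtained from $t$ disjoint copies of $F$ by
merging the $t$ copies of each root. If $F$ is bipartite, then so is $F^{(t)}$,
since all copies can be two-coloured in the same way.

The next two results are needed only for the upper bound. The first is
Proposition~2.3 together with equation~(4) of \cite{CJJ}, which presents a
proof claimed by Epoch AI.

\begin{theorem}[Conlon et al.\ \cite{CJJ}]\label{thm:extremal}
Given integers $b>a\ge1$, some rooted bipartite graph $(F,R)$ of density $b/a$
has $\ex(n,F^{(t)})=O_{F,t}(n^{2-a/b})$ for each fixed $t\ge1$.
\end{theorem}

\begin{lemma}[Alon--R\"odl {\cite[Lemma~3.3]{AR}}]\label{lem:upper}
If $\gamma>1$ and a bipartite graph $H$ has $\ex(n,H)=O(n^{2-1/\gamma})$, then
$r_k(H;K_N)=O_{H,k,\gamma}((N/\log N)^\gamma)$ for each fixed $k\ge1$.
\end{lemma}

For the lower bound we use two classical facts about polynomials.

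\begin{lemma}[Schwartz--Zippel \cite{Schwartz,Zippel}]\label{lem:SZ}
Let $Y_1,\dots,Y_r$ be $T$-element subsets of a field. A nonzero polynomial $Q$
in $r$ variables over that field vanishes on at most a fraction $(\deg Q)/T$ of
$Y_1\times\dots\times Y_r$.
\end{lemma}

\begin{lemma}[Algebraic dependence]\label{lem:dependence}
Let $f_0\ne0$ and $f_1,\dots,f_r$ be polynomials over a field $\kappa$ in fewer
than $r$ variables, with degrees bounded by an integer $\delta\ge1$. Then
$Q(f_1/f_0,\dots,f_r/f_0)=0$ for some nonzero polynomial $Q$ over $\kappa$ of
degree at most $(r\delta)^r$.
\end{lemma}

\begin{proof}
Put $T=(r\delta)^{r-1}+1$. The $T^r$ polynomials
\[
 f_0^{r(T-1)}\prod_{i=1}^r(f_i/f_0)^{\alpha_i}
 \qquad(0\le\alpha_1,\dots,\alpha_r<T)
\]
have degree less than $r\delta T$, so they lie in a space of dimension at most
$(r\delta T)^{r-1}<T^r$. A linear dependence among them gives $Q$, and
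$\deg Q\le r(T-1)\le(r\delta)^r$.
\end{proof}

\section{Edge independence and a spectral bound}

Fix integers $b>a\ge1$ and $\ell\ge12b$. Let $q$ tend to infinity through the
powers of two, and put
\[
 n=q^b,\qquad p=q^{-a},\qquad d=np\ge q.
\]
For $x,y\in\F_q^b$, let $\mu(x,y)$ be the column vector listing all monomials
of degree less than $2\ell$ in the $2b$ coordinates of $(x,y)$. Its length $D$
depends only on $b$ and $\ell$. Set $\beta(x,y)=\mu(x,y)+\mu(y,x)$. A matrix
$C\in\F_q^{a\times D}$ defines a graph $G_C$ on $\F_q^b$ by
\[
 x\sim y\quad\Longleftrightarrow\quad x\ne y\ \text{ and }\ C\beta(x,y)=0.
\]
Probabilities in this section and the next refer to a uniformly random $C$.

\begin{lemma}[Interpolation]\label{lem:interpolation}
For any $j\le\ell$ distinct two-element subsets $\{x,y\}$ of $\F_q^b$, the
vectors $\beta(x,y)$ are linearly independent. These $j$ pairs are edges of
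$G_C$ independently, each with probability $p$.
\end{lemma}

\begin{proof}
Ordering each pair in both ways gives $2j$ distinct points of $\F_q^{2b}$. For
any one of them, a product of $2j-1$ affine functions is nonzero at that point
and zero at the others. Hence the values of $\mu$ at these points are linearly
independent, and so are their sums in disjoint pairs, say
$\beta_1,\dots,\beta_j$. The linear map $C\mapsto(C\beta_1,\dots,C\beta_j)$ is
thus onto $(\F_q^a)^j$, and its value is uniformly distributed.
\end{proof}

Let $B$ be the real symmetric matrix with zero diagonal and
$B_{xy}=\mathbf 1_{x\sim y}-p$ for $x\ne y$, and let $\|B\|$ be its operator
norm.

\begin{lemma}[Spectral bound]\label{lem:spectral}
With probability $1-o(1)$ we have $\|B\|\le\frac12d^{3/5}$.
\end{lemma}

\begin{proof}
Put $h=6b$ and expand $\E\tr B^{2h}$ over closed walks of length $2h\le\ell$ in
the complete graph. By Lemma~\ref{lem:interpolation}, a walk contributes the
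product of $\E B_{xy}^m$ over its distinct edges $xy$, where $m$ is the number
of times $xy$ is used. This factor is zero for $m=1$, and has absolute value at
most $\E B_{xy}^2\le p$ for $m\ge2$. A contributing walk on $v$ vertices
therefore has between $v-1$ and $h$ distinct edges, and contributes at most
$p^{v-1}$. There are at most $n^vv^{2h}$ walks on $v$ vertices, so
\[
 \E\|B\|^{2h}\le\E\tr B^{2h}\le\sum_{v=1}^{h+1}v^{2h}n^vp^{v-1}=O(nd^h).
\]
By Markov's inequality, the stated bound fails with probability
$O(nd^{-h/5})=O(q^{-b/5})$.
\end{proof}

\section{A grid obstruction for rooted powers}\label{sec:grid}

Let $(F,R)$ be any rooted graph of density at least $b/a$. Put
\[
 s=b|R|+1,\qquad J=F^{(s)},\qquad \ell=\max\{12b,e(J)\},
\]
and define $G_C$ using this $\ell$. Since $J$ has $v(J)=|R|+s|A|$ vertices and
$e(J)\ge s\,e_F(A)\ge s|A|b/a$ edges,
\begin{equation}\label{eq:count}
 b\,v(J)-a\,e(J)\le b|R|<s.
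\end{equation}
Fix a vertex $w\in A$, and let $w_1,\dots,w_s$ be its copies in $J$.

\subsection{One relation for the small power}

\begin{proposition}\label{prop:relation}
There is a nonzero polynomial $Q$ over $\F_2$ in $aD+s$ variables, independent
of $q$, with the following property. If $C\in\F_q^{a\times D}$ and
$x=(x_v)_{v\in V(J)}$ is an embedding of $J$ in $G_C$, then
\[
 Q\bigl(C,(x_{w_1})_i,\dots,(x_{w_s})_i\bigr)=0
 \qquad\text{for every coordinate }i\in\{1,\dots,b\}.
\]
\end{proposition}

\begin{proof}
Let $W(x)$ be the $D\times e(J)$ matrix with columns $\beta(x_u,x_v)$,
$uv\in E(J)$. Its entries are fixed polynomials over $\F_2$ in the $b\,v(J)$
coordinates of $x$. If $x$ is an embedding in $G_C$, then $CW(x)=0$, and the
columns of $W(x)$ are independent by Lemma~\ref{lem:interpolation}. So some set
$S$ of $e(J)$ rows forms an invertible matrix $W_S(x)$. Let $S'$ be the
complementary set of rows, and split the columns of $C$ in the same way. Then
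$CW(x)=0$ becomes
\begin{equation}\label{eq:solve}
 C_S=-C_{S'}\,W_{S'}(x)\,W_S(x)^{-1}.
\end{equation}

Now fix $i$ and any $S$ for which $\det W_S$ is a nonzero polynomial. Regard
the coordinates of $x$ and the entries of $C_{S'}$ as indeterminates, and
define $C_S$ by \eqref{eq:solve}. By \eqref{eq:count}, the number of
indeterminates is
\[
 b\,v(J)+a\bigl(D-e(J)\bigr)<aD+s.
\]
By Cramer's rule, the $aD$ entries of $C$ and the $s$ coordinates $(x_{w_j})_i$
are rational functions of them over $\F_2$, with common denominator $\det W_S$.
Lemma~\ref{lem:dependence} gives a nonzero relation $Q_{S,i}$ among these
$aD+s$ functions. It remains valid under any substitution from $\F_q$ with
$\det W_S(x)\ne0$. Every embedding satisfies \eqref{eq:solve} for some $S$, so
we may take $Q=\prod_{S,i}Q_{S,i}$.
\end{proof}

\subsection{Excluding the large power}

Put $T=\deg Q+1$ and $t=(sT)^b$. Neither number depends on $q$.

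\begin{proposition}\label{prop:free}
The probability that $G_C$ contains $F^{(t)}$ is at most $(\deg Q)/q$.
\end{proposition}

\begin{proof}
Suppose that $G_C$ contains $F^{(t)}$. The $t$ copies of $w$ are $(sT)^b$
distinct points of $\F_q^b$, so for some $i$ their $i$th coordinates take at
least $sT$ values. Choose $sT$ copies of $F$ giving distinct values, divide
them into $s$ groups of size $T$, and let $Y_j$ be the set of values in the
$j$th group. Any choice of one copy from each group is an embedding of $J$. By
Proposition~\ref{prop:relation}, the polynomial
$Q(C,Z_1,\dots,Z_s)\in\F_q[Z_1,\dots,Z_s]$ vanishes on all of
$Y_1\times\dots\times Y_s$. Its degree is less than $T$, so it is the zero
polynomial by Lemma~\ref{lem:SZ}.

Write $Q=\sum_\alpha Q_\alpha Z^\alpha$, where each $Q_\alpha$ is a polynomial
in the first $aD$ variables, and fix $\alpha$ with $Q_\alpha\ne0$. We have
shown that $Q_\alpha(C)=0$ whenever $G_C$ contains $F^{(t)}$. By
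Lemma~\ref{lem:SZ} again, this has probability at most $(\deg Q)/q$.
\end{proof}

\begin{remark}\label{rem:explicit}
The product defining $Q$ has fewer than $b2^D$ factors, each obtained from
Lemma~\ref{lem:dependence} with $r=aD+s$ and $\delta=2\ell^2$. Hence
$t\le\bigl(sb2^D(2r\ell^2)^r\bigr)^b$, where $D=\binom{2\ell+2b-1}{2b}$.
\end{remark}

\section{Rational Ramsey exponents}

The lower bound holds for every rooted graph of large enough density, balanced
or not.

\begin{theorem}\label{thm:lower}
Let $b>a\ge1$ be integers, and let $(F,R)$ be a rooted graph of density at
least $b/a$. There are $t$ and $N_0$ such that
\[
 r_k(F^{(t)};K_N)>2^{-b}\left(\frac{N}{30b\log N}\right)^{b/a}
 \qquad\text{for all }k\ge3\text{ and }N\ge N_0.
\]
\end{theorem}

\begin{proof}
Take $\ell$ and $t$ from Section~\ref{sec:grid}. For each large power of two
$q$, Lemma~\ref{lem:spectral} and Proposition~\ref{prop:free} give an
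$F^{(t)}$-free graph $G=G_C$ with $\|B\|\le\frac12d^{3/5}$. Put
$M=\lceil30p^{-1}\log n\rceil$. As $a<b$, we have $M\le n/2$ for large $q$.

Call a vertex $v$ of a set $U\subseteq V(G)$ \emph{light in $U$} if
$\deg_{G[U]}(v)+1<p|U|/2$. In that case
$(B\mathbf 1_U)_v=\deg_{G[U]}(v)-p(|U|-1)<-p|U|/2$. If $L$ is the set of light
vertices in $U$, then
\[
 |L|\,\frac{p^2|U|^2}{4}\le\|B\mathbf 1_U\|^2\le\frac{d^{6/5}|U|}{4}.
\]
Since $|L|\le|U|$, this gives
\begin{equation}\label{eq:light}
 |L|\le d^{3/5}/p=nd^{-2/5}.
\end{equation}

We now count the sequences $v_1,\dots,v_M$ of distinct, pairwise nonadjacent
vertices. Let $U_j$ be the set of vertices neither equal nor adjacent to any of
$v_1,\dots,v_{j-1}$, so that $v_j\in U_j$. Call step $j$ light if $v_j$ is
light in $U_j$. At any other step, $|U_{j+1}|\le(1-p/2)|U_j|$. As $U_M$ is
nonempty, at most $1+2p^{-1}\log n\le M/10$ steps are not light. There are at
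most $2^M$ ways to specify the light steps, and \eqref{eq:light} bounds the
number of choices for $v_j$ at each of them. The number of sequences is
therefore at most
\[
 2^Mn^M\bigl(d^{-2/5}\bigr)^{9M/10}=\bigl(2nd^{-9/25}\bigr)^M.
\]

Let $G_1,G_2,G_3$ be obtained from $G$ by independent uniform permutations of
its vertices. There are at least $(n/2)^M$ sequences of $M$ distinct vertices,
so a given $M$-set is independent in $G_i$ with probability at most
$(4d^{-9/25})^M$. Since $\binom nM\le(en/M)^M\le d^M$, the expected number of
$M$-sets independent in all three graphs is at most
\[
 d^M\bigl(4d^{-9/25}\bigr)^{3M}=\bigl(64d^{-2/25}\bigr)^M<1
\]
for large $q$. Fix permutations for which there is no such set. Colour a pair
by the least $i$ such that it is an edge of $G_i$, and by $k+1$ if there is no
such $i$. The first $k$ colours, of which at most three are used, contain no
$F^{(t)}$, and the last contains no $K_M$. Thus $r_k(F^{(t)};K_M)>q^b$ for all
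$k\ge3$.

Finally, given a large $N$, let $q$ be the largest power of two with
$q^a\le N/(30b\log N)$. Then $q\le N$, so $M=\lceil30bq^a\log q\rceil\le N$.
By the maximality of $q$,
\[
 r_k(F^{(t)};K_N)\ge r_k(F^{(t)};K_M)>q^b
 >2^{-b}\left(\frac{N}{30b\log N}\right)^{b/a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=b/a$. Take $(F,R)$ from Theorem~\ref{thm:extremal} and $t$ from
Theorem~\ref{thm:lower}, and let $H_\gamma$ be the bipartite graph $F^{(t)}$.
Theorem~\ref{thm:lower} gives the lower bound, with constant and threshold
independent of $k$. Theorem~\ref{thm:extremal} and Lemma~\ref{lem:upper} give
the upper bound.
\end{proof}

\end{document}
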